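# Sharp vanishing-viscosity rates for a Cahn–Hilliard tumor growth system with regular or singular potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Gilardi, Rocca and Sprekels proved that a doubly viscous tumor growth system converges to its inviscid limit with error $O(\alpha^{1/2}+\beta^{1/2})$, for smooth potentials of at most sixth-order growth. We show that under their hypotheses the exact order is $\alpha+\beta$. We then remove the growth condition. For a class of potentials that includes the logarithmic and double-obstacle ones, we prove global existence and uniqueness for the limit problem in three dimensions, and an error bound $O(\alpha^{1/2}+\beta)$. Both exponents are optimal in this class. For regular data the bound improves to $O(\alpha^{3/4}+\beta)$.

## 1. Setting and results

Let $\Omega\subset\mathbb R^3$ be a smooth bounded connected domain and $Q=\Omega\times(0,T)$. Put $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $W=\{v\in H^2(\Omega):\partial_nv=0\}$. The norms of $H$ and $V^*$ are $\|\cdot\|$ and $\|\cdot\|_*$, and $\bar v$ is the spatial mean of $v$. We abbreviate $L^q(0,T;X)$ to $L^qX$, and $H^1(0,T;X)$ to $H^1X$.

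Problem $(P_{\alpha,\beta})$ is

$$\alpha\mu_t+\varphi_t-\Delta\mu=R,\qquad \sigma_t-\Delta\sigma=-R,\qquad R=p(\varphi)(\sigma-\mu),\tag{1}$$

$$\mu=\beta\varphi_t-\Delta\varphi+\xi+\pi(\varphi),\qquad \xi\in B(\varphi),\tag{2}$$

with homogeneous Neumann conditions and initial data $\mu_0,\varphi_0,\sigma_0$. Either $\alpha,\beta\in(0,1)$, or $\alpha=\beta=0$ and $\mu_0$ is not prescribed. A *solution* has the regularity

$$\mu\in L^2V,\quad \varphi\in L^\infty V\cap L^2W\cap H^1V^*,\quad \sigma\in L^2V\cap H^1V^*,\quad \xi\in L^2H,$$

and also $\mu\in H^1V^*$, $\varphi\in H^1H$ if $\alpha,\beta>0$. It satisfies (1) in $V^*$ and (2) almost everywhere.

We always make the basic assumptions of [1].

**(H)** The function $p\ge0$ is bounded and Lipschitz. The potential is $F=\hat B+\hat\pi$. Here $\hat B:\mathbb R\to[0,\infty]$ is proper, convex and lower semicontinuous, $B=\partial\hat B$, $\hat\pi\ge0$, and $\pi=\hat\pi'$ is $L$-Lipschitz. Each of $\alpha^{1/2}\|\mu_0\|$, $\|\varphi_0\|_V$, $\|F(\varphi_0)\|_{L^1}$ and $\|\sigma_0\|$ is at most $M_0$. Among the data, only $\mu_0$ may depend on $\alpha,\beta$.

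Unless stated otherwise, $C$ depends only on $\Omega,T,p,\hat B,\hat\pi,M_0$. When comparing solutions, we mark that of $(P_{\alpha,\beta})$ with a tilde and leave that of $(P_{0,0})$ unmarked. Set

$$e=\tilde\varphi-\varphi,\qquad m=\tilde\mu-\mu,\qquad s=\tilde\sigma-\sigma,$$

$$\mathrm{Err}=\|e\|_{L^\infty V^*\cap L^2V}+\|m\|_{L^2V^*}+\|s\|_{L^\infty V^*\cap L^2H}.$$

### Previous results

Extending [2], Colli, Gilardi, Rocca and Sprekels proved that under (H) problem $(P_{\alpha,\beta})$ has a unique solution for $\alpha,\beta\in(0,1)$ [1, Thm. 2.2]. They obtained subsequential convergence to a solution of $(P_{0,0})$ when $\hat B$ is finite on $\mathbb R$ and $|B|\le C(1+\hat B)$, which excludes singular potentials. Under the condition

$$F\in C^2(\mathbb R),\qquad |F''(r)|\le C(1+r^4),\tag{3}$$

their main theorem [1, Thm. 2.7] gives uniqueness of the limit and

$$\mathrm{Err}\le C(\alpha^{1/2}+\beta^{1/2}).\tag{4}$$

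Well-posedness of $(P_{0,0})$ for regular potentials of controlled growth is also proved in [3].

To my knowledge, (4) is still the best estimate for this joint limit. The closest later results are the following.

- For the one-parameter limits, [4] obtains $C_\alpha\beta^{1/2}$ with $\alpha$ small and fixed. It obtains $C_\beta\alpha^{1/2}$ with $\beta$ fixed, $p$ constant and $F$ of quartic growth.
- For a nonlocal variant, [5] obtains the joint rate $\alpha^{1/4}+\beta^{1/2}$ under a scaling condition.
- For a hyperbolic relaxation, the limit is treated in [6] with $\beta$ fixed and $p$ constant.
- For $p=0$, $\beta=0$, a logarithmic potential and regular data, [7] obtains the rate $\alpha^{1/2}$ in two dimensions. That paper allows variable mobility, which we do not consider, and surveys earlier work on this decoupled case.

I know of no earlier existence or uniqueness theorem for $(P_{0,0})$ with a singular potential and general $p$.

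### New results

**Theorem 1 (exact order under the hypotheses of [1]).** Assume (H) and (3). For all $\alpha,\beta\in(0,1)$,

$$\mathrm{Err}\le C\big(\alpha+\beta+(\alpha+\sqrt{\alpha\beta})\|\mu_0\|_*\big).\tag{5}$$

In particular, $\mathrm{Err}=O(\alpha+\beta)$ for fixed $\mu_0$. If $\mu_0$ is fixed, $\varphi_t\not\equiv0$ and $\bar\mu(\cdot)\not\equiv\bar\mu_0$, then also

$$\liminf_{(\alpha,\beta)\to(0,0)}\frac{\mathrm{Err}}{\alpha+\beta}>0.$$

To treat general potentials, let $(a,b)$ be the interior of $\{\hat B<\infty\}$. Let $\mathcal O\subset(a,b)$ be the open set of points near which $B$ is single-valued and Lipschitz. Call a finite endpoint of $(a,b)$ *degenerate* if $p$ vanishes there.

**(H′)** The interval $(a,b)$ is nonempty, every zero of $p$ in $(a,b)$ lies in $\mathcal O$, and $\bar\varphi_0$ has distance at least $1/M_0$ from every degenerate endpoint.

The structural part of (H′) holds for every $p$ if $F$ is the logarithmic potential, the double-obstacle potential, or a $C^2$ potential of any growth. If $p>0$ on $(a,b)$, it imposes no regularity on $B$.

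The condition on $\varphi_0$ only excludes data identically equal to a degenerate endpoint, and it cannot be dropped. Indeed, for the obstacle potential with $p(1)=0$, the state $\varphi\equiv1$, $\sigma\equiv0$ solves $(P_{0,0})$ with any square-integrable $\mu=\mu(t)\ge\pi(1)$.

**Theorem 2 (the limit problem).** Under (H) and (H′), problem $(P_{0,0})$ has exactly one solution on $[0,T]$. As $(\alpha,\beta)\to(0,0)$, we have $\tilde\varphi\to\varphi$ in $C([0,T];H)$, and $(\tilde\mu,\tilde\sigma,\tilde\xi)\rightharpoonup(\mu,\sigma,\xi)$ in $L^2V\times L^2V\times L^2H$.

In this generality we measure the error by

$$\mathcal E=\|e+\alpha\tilde\mu\|_{L^\infty V^*}+\|e\|_{L^2V}+\|s\|_{L^\infty V^*\cap L^2H}.$$

Call the data *regular* if $\varphi_0\in W$, $\sigma_0\in V$, and $\mu^0:=-\Delta\varphi_0+\xi_0+\pi(\varphi_0)\in V$ for some selection $\xi_0\in B(\varphi_0)$. We do not require $\mu_0=\mu^0$.

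**Theorem 3 (rates without growth conditions).** Assume (H) and (H′), and let $\alpha,\beta\in(0,1)$.

**(a)** One always has $\mathcal E+\|e\|_{L^\infty V^*}\le C(\alpha^{1/2}+\beta)$.

**(b)** For regular data, $\mathcal E\le C(\alpha^{3/4}+\beta+\alpha\|\mu_0\|_*)$. Here $C$ also depends on $\|\mu^0\|_V$ and $\|\sigma_0\|_V$.

**(c)** If the limit $\varphi$ takes its values in a compact set $S\subset\mathcal O$, then $\mathcal E\le C_S(\alpha+\beta+\alpha\|\mu_0\|_*)$. Such a set exists whenever $\mathcal O=\mathbb R$ and the data are regular, whatever the growth of $F$.

**(d)** Neither exponent in (a) can be increased. There is a fixed choice of $F$, $p$ and data for which $\mathcal E\ge c\,\alpha^{1/2}/\log^2\alpha$, and another for which $\mathcal E\ge c\beta$, for some $c>0$ and all small $\alpha,\beta$.

We do not claim that $3/4$ is optimal in (b), nor that $1/2$ is optimal for the logarithmic or obstacle potential individually.

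**Method.** The proof of (4) controls the reaction term by estimating $m$ in terms of $e$, which requires (3). We instead build the reaction term into a time-dependent dual norm. Solution-dependent dual norms are known for Cahn–Hilliard equations with variable mobility [8, 9]. Here the natural norm degenerates when $p(\varphi)\equiv0$. We repair it with a rank-one term supported where $B$ is Lipschitz. The first-order rates come from recognizing the leading viscous errors as time derivatives.

## 2. Preliminaries

For a solution of $(P_{\alpha,\beta})$, put $\theta=\varphi+\alpha\mu$ and

$$E(\varphi)=\int_\Omega\Big(\tfrac12|\nabla\varphi|^2+F(\varphi)\Big),\qquad D=\|\nabla\mu\|^2+\|\nabla\sigma\|^2+\int_\Omega p(\varphi)(\sigma-\mu)^2+\beta\|\varphi_t\|^2.$$

For $\alpha,\beta>0$, the energy estimate [1, Thm. 2.3] gives

$$\alpha^{1/2}\|\mu\|_{L^\infty H}+\|\varphi\|_{L^\infty V}+\|\sigma\|_{L^\infty H}+\|D\|_{L^1(0,T)}\le C_0.\tag{6}$$

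From the equations and the standard inequality $(\xi,-\Delta\varphi)\ge0$, at almost every time,

$$\|\theta_t\|_*^2+\|\sigma_t\|_*^2+\|R\|^2\le CD,\qquad \|\varphi\|_W+\|\xi\|\le C(1+\|\mu\|+\beta\|\varphi_t\|).\tag{7}$$

Whenever $\varphi\in H^1H$, the chain rule for convex functionals [10, Lemme 3.3] shows that $E(\varphi)$ is absolutely continuous and

$$\tfrac{d}{dt}E(\varphi)=(\mu-\beta\varphi_t,\varphi_t).\tag{8}$$

We use Poincaré's inequality in the following form. If $0\le q\le C$ and $\int_\Omega q\ge c_0>0$, then

$$\|v\|_V\le C_{c_0}\big(\|\nabla v\|+|(q,v)|\big)\qquad(v\in V).\tag{9}$$

**Lemma 4.** Assume (H) and (H′). Let $J\subset[a,b]\cap\mathbb R$ be a compact interval containing no degenerate endpoint. There are $0\le\chi\in C_c^\infty(\mathcal O)$ and $c_0>0$ such that

$$\int_\Omega(p+\chi)(v)\ge2c_0\qquad\text{whenever }\|v\|_V\le C_0,\ \bar v\in J.$$

Moreover, a solution satisfying (6) obeys

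$$\|\mu\|_V^2\le C_J(1+D)\tag{10}$$

at almost every time at which $\int_\Omega(p+\chi)(\varphi)\ge c_0$.

*Proof.* The zeros of $p$ in $J$ form a compact subset of $\mathcal O$. Choose $\chi$ positive on this set, so that $p+\chi>0$ on $J$.

The admissible functions $v$ form a compact subset of $H$, on which the integral is continuous. Suppose the integral vanishes at some $v$. Then $|v-\bar v|\ge\delta$ a.e. for some $\delta>0$. The truncation of $v-\bar v$ at $\pm\delta$ is then an $H^1$ function taking only the values $\pm\delta$, so it is constant. This is impossible because $v-\bar v$ has mean zero.

For the second claim, use

$$(p(\varphi),\mu)=(p(\varphi),\sigma)-\int_\Omega R,$$

$$(\chi(\varphi),\mu)=\beta(\varphi_t,\chi(\varphi))+\int_\Omega\big(\chi'(\varphi)|\nabla\varphi|^2+(\chi F')(\varphi)\big).\tag{11}$$

The function $\chi F'$, extended by zero, is bounded and Lipschitz. Both right-hand sides are therefore bounded in modulus by $C_J(1+D^{1/2})$. Now apply (9). ∎

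The next lemma shows that a degenerate pure phase is never reached.

**Lemma 5.** Assume (H) and (H′). Suppose a solution of $(P_{0,0})$ on $[0,T']$, $T'\le T$, satisfies (6) there. Then $\bar\varphi(t)$ has distance at least $c_1>0$ from every degenerate endpoint, where $c_1$ depends only on the same quantities as $C$.

*Proof.* By symmetry, consider a degenerate endpoint $b$. Let $N$ be the inverse of the Neumann operator $-\Delta$ on mean-zero functions, and set

$$v=b-\varphi\ge0,\qquad n=\int_\Omega v,\qquad \psi=\varphi-\bar\varphi,\qquad Y=\tfrac12\|\nabla N\psi\|^2.$$

Then $p(\varphi)\le Cv$ and $n\le C$. Interpolating between $L^1$ and $L^6$ gives

$$Y\le C\|v\|_{L^{6/5}}^2\le Cn^{8/5}.$$

Fix $r_*\in(a,b)$ and $\xi_*\in B(r_*)$. Put $d=(b-r_*)/2$ and $I=\int_\Omega(\xi-\xi_*)^-\ge0$. Consider times at which $\bar\varphi\ge r_*+d$.

The functions $(\xi-\xi_*)^+$ and $\varphi$ are similarly ordered, so $((\xi-\xi_*)^+,\psi)\ge0$ by Chebyshev's integral inequality. Where $\xi<\xi_*$ we have $\varphi\le r_*$, hence $\psi\le-d$. It follows that $(\xi,\psi)\ge dI$.

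Testing the first equation of (1) with $N\psi$ gives $Y'=-(\mu,\psi)+(R,N\psi)$. We have

$$\|R\|_{L^1}\le C(nD)^{1/2},\qquad \|N\psi\|_{L^\infty}\le C\|\psi\|,\qquad \|\psi\|^2\le\|\nabla\varphi\|\sqrt{2Y}.$$

Using (2) and $Y\le Cn$, we obtain

$$Y'\le-\|\nabla\varphi\|^2-dI+(L+1)\|\psi\|^2+CDn\le-\tfrac12\|\nabla\varphi\|^2-dI+C(1+D)n.$$

Next, $n'=(p(\varphi),\mu)-(p(\varphi),\sigma)$. Insert (2), and use $p(\varphi)\le C\min\{1,v\}$ and $\|v\|^2\le C(\|\nabla\varphi\|^2+n^2)$. This gives

$$n'\ge-C\big(\|\nabla\varphi\|^2+I\big)-C(1+\|\sigma\|_{L^\infty})n.$$

For a sufficiently large constant $\Lambda$, we conclude that

$$(n-\Lambda Y)'\ge-fn,\qquad f=C(1+D+\|\sigma\|_{L^\infty}).$$

The Neumann heat semigroup maps $L^2$ to $L^\infty$ with norm at most $Ct^{-3/4}$ on $(0,T]$. Duhamel's formula for $\sigma$, together with (6) and (7), therefore gives $\|f\|_{L^1}\le C$.

Choose $n_*>0$ so small that $n\le n_*$ implies both $\bar\varphi\ge r_*+d$ and $\Lambda Y\le n/2$. On any time interval where $n\le n_*$, we then have $(n-\Lambda Y)'\ge-2f(n-\Lambda Y)$. Hence

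$$n(t)\ge\tfrac12\min\{n(0),n_*\}\exp(-2\|f\|_{L^1}).\qquad∎$$

## 3. Existence and time regularity for the limit problem

Assume (H) and (H′).

**Existence.** Take any sequence of positive parameters $(\alpha_j,\beta_j)\to(0,0)$. By (6) and (7), $\theta_j$ is bounded in $L^\infty H\cap H^1V^*$, so a subsequence converges in $C([0,T];V^*)$. Also $\theta_j-\varphi_j\to0$ in $L^\infty H$, and $\varphi_j$ is bounded in $L^\infty V$. Thus $\varphi_j\to\varphi$ in $C([0,T];H)$, with $\varphi\in H^1V^*$.

Let $T'>0$ be such that $\bar\varphi$ avoids the degenerate endpoints on $[0,T']$. For large $j$, Lemma 4 and (7) bound $\mu_j$, $\varphi_j$ and $\xi_j$ in $L^2(0,T';V)$, $L^2(0,T';W)$ and $L^2(0,T';H)$, respectively. Pass to weak limits. The strong convergence of $\varphi_j$ identifies the reaction term and, by maximal monotonicity, gives $\xi\in B(\varphi)$.

We obtain a solution of $(P_{0,0})$ on $[0,T']$, which satisfies (6) by lower semicontinuity. The constant $c_1$ of Lemma 5 is independent of $T'$ and $\bar\varphi$ is continuous, so we may take $T'=T$.

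From now on, let $J$ consist of the points $r\in[a,b]$ with $|r|\le C_0|\Omega|^{-1/2}$ whose distance from the degenerate endpoints is at least $c_1/2$. Fix the corresponding $\chi$ and $c_0$. Then (10) holds a.e. on $(0,T)$ for the limit and for all large $j$.

**Time regularity.** We estimate the $j$-th solution and omit the index. Since $\varphi_t,R\in L^2(Q)$, parabolic regularity gives $\mu,\sigma\in H^1(\tau,T;H)\cap L^2(\tau,T;W)$ for every $\tau>0$.

Take a time difference quotient of (2), test it with the difference quotient of $\varphi$, and discard the monotone term. In the limit, at points $0<\tau<t<T$ where $\varphi$ is differentiable in $H$,

$$\frac\beta2\|\varphi_t(t)\|^2+\int_\tau^t\|\nabla\varphi_t\|^2\le\frac\beta2\|\varphi_t(\tau)\|^2+\int_\tau^t\big((\mu_t,\varphi_t)+L\|\varphi_t\|^2\big).$$

In particular, $D\in L^\infty(\tau,T)$. Add the equations (1), tested with $\mu_t$ and $\sigma_t$:

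$$\frac12D(t)+\int_\tau^t\big(\alpha\|\mu_t\|^2+\|\varphi_t\|_V^2\big)\le\frac12D(\tau)+\int_\tau^t\Big((L+1)\|\varphi_t\|^2+\frac12\int_\Omega\partial_t[p(\varphi)]\,(\sigma-\mu)^2\Big).$$

By (10) and $V\subset L^4$, the last term of the integrand is at most $\|\varphi_t\|^2+C(1+D)^2$. From $\varphi_t=\theta_t-\alpha\mu_t$ and (7),

$$\|\varphi_t\|^2\le CD^{1/2}\|\varphi_t\|_V+\alpha^2\|\mu_t\|^2.$$

Thus, once $(L+2)\alpha\le1$,

$$D(t)+\int_\tau^t\|\varphi_t\|_V^2\le D(\tau)+C\int_\tau^t(1+D)^2.$$

Since $\|D\|_{L^1}\le C_0$, Gronwall's lemma gives

$$D(t)+\int_\tau^t\|\varphi_t\|_V^2\le C(1+D(\tau)).\tag{12}$$

Let $t\uparrow T$ and integrate in $\tau$. This yields $\int_0^Tt\|\varphi_t\|_V^2\,dt\le C$, a bound that passes to the limit $j\to\infty$. For the limit solution, Hölder's inequality now gives

$$\int_0^T\|\varphi_t\|\,dt\le\int_0^Tt^{-1/4}\big(t^{1/2}\|\varphi_t\|_V\big)^{1/2}\|\varphi_t\|_*^{1/2}\,dt\le C.\tag{13}$$

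**Regular data.** In this case, run the construction with $\mu_0=\mu^0$. The approximate $\mu$ and $\sigma$ then lie in $H^1H\cap L^2W$. Subtract the definition of $\mu^0$ from (2) and test with $\varphi-\varphi_0$ to get

$$\beta\|\varphi(h)-\varphi_0\|\le\int_0^h\big(\|\mu-\mu^0\|+L\|\varphi-\varphi_0\|\big)=o(h).$$

So the argument for (12) applies with $\tau=0$, $\varphi_t(0)=0$ and $D(0)\le C$. By (7), (10) and parabolic regularity for $\sigma$, the limit satisfies

$$\|\mu\|_{L^\infty V}+\|\sigma\|_{L^\infty V\cap H^1H}+\|\varphi\|_{H^1V\cap L^\infty W}\le C.\tag{14}$$

## 4. The stability estimate

Let $(\varphi,\mu,\sigma,\xi)$ be a limit solution constructed in Section 3. Let the tilded functions solve $(P_{\alpha,\beta})$ with the same $\varphi_0,\sigma_0$.

We also allow the tilded functions to be an arbitrary solution of $(P_{0,0})$. In that case the left side of (6) is finite by the definition of a solution, and constants may depend on it. Terms with a factor $\alpha$ or $\beta$ are then absent.

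Write

$$m=y+\zeta,\qquad y=\beta\tilde\varphi_t,\qquad \zeta=-\Delta e+\tilde\xi-\xi+\pi(\tilde\varphi)-\pi(\varphi),\qquad \Gamma=(\tilde\xi-\xi,e)\ge0.$$

For each compact $S\subset\mathcal O$ there is $L_S>0$ such that

$$|\tilde\xi-\xi|\le L_S\big(|e|+(\tilde\xi-\xi)e\big)\qquad\text{a.e. on }\{\varphi\in S\}.\tag{15}$$

Indeed, for a small $\delta>0$ the Lipschitz bound applies where $|e|\le\delta$. Elsewhere, monotonicity gives $|\tilde\xi-\xi|\le\delta^{-1}(\tilde\xi-\xi)e$. No restriction on $\tilde\varphi$ is needed.

The corrector $\nu$ in the next statement will be zero except in the proof of Theorem 3(b).

**Proposition 6.** Let $\rho\ge0$, and let $\nu\in H^1H$ satisfy $\|\nu\|_{L^\infty H}\le C$ and $\alpha\|\nu_t\|_{L^2H}\le\rho$. Suppose that

$$\alpha\int_0^t(m,\tilde\mu-\nu)\ge-\rho^2-\frac14\int_0^t\big(\|e\|_V^2+\Gamma\big)\qquad\text{for all }t\in[0,T].\tag{16}$$

Then $\mathcal E\le C\varepsilon$, where $\varepsilon=\rho+\alpha+\beta+\alpha\|\mu_0\|_*$.

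*Proof.* By (6), $\mathcal E\le C$. We may therefore assume $\varepsilon\le\varepsilon_0$, for a small constant $\varepsilon_0\le1$ chosen below.

*Step 1: the norm.* Put $P=p(\varphi)$ and $\eta=\chi(\varphi)$. On $\mathbb V=V\times V$, define the symmetric operator $K(t):\mathbb V\to\mathbb V^*$ by

$$\langle Kv,z\rangle=(\nabla v_1,\nabla z_1)+(v_2,z_2)_V+\int_\Omega P(v_1-v_2)(z_1-z_2)+(\eta,v_1)(\eta,z_1).$$

We have $|(P+\eta,v_1)|\le C\langle Kv,v\rangle^{1/2}$ and $\int_\Omega(P+\eta)\ge2c_0$. By (9), $K(t)$ is bounded and coercive, uniformly in $t$.

By (13), $P$ and $\eta$ belong to $W^{1,1}(0,T;H)$, with $\|P_t\|+\|\eta_t\|\le C\|\varphi_t\|$. Since $V\subset L^4$, the map $K$ is absolutely continuous and a.e. differentiable in operator norm, with $\|K'\|\le C\|\varphi_t\|$.

Set

$$u=e+\alpha(\tilde\mu-\nu),\quad U=(u,s),\quad w=K^{-1}U,\quad X=\tfrac12\langle U,w\rangle,\quad \ell=(\eta,w_1).$$

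Then $w\in W^{1,1}(0,T;\mathbb V)$ and $w_t=K^{-1}(U_t-K'w)$. Consequently,

$$X'=\langle U_t,w\rangle-\tfrac12\langle K'w,w\rangle,\qquad |\ell'|\le C\big(\|U_t\|_*+\|\varphi_t\|\,\|w\|_{\mathbb V}\big).\tag{17}$$

We apply Gronwall's lemma to

$$Z=X+\frac\beta2\|e\|^2-\beta(e,\eta)\ell.$$

Since $\beta|(e,\eta)\ell|\le\frac\beta4\|e\|^2+C\beta X$, the quantity $Z$ is uniformly equivalent to $\|U\|_*^2+\beta\|e\|^2$ when $\varepsilon_0$ is small. In particular, $Z(0)\le C\varepsilon^2$ and $\|w\|_{\mathbb V}+|\ell|\le CZ^{1/2}$.

*Step 2: a smallness interval.* Let $\kappa>0$ be a small constant, and take $\varepsilon_0$ so small that $Z(0)<\kappa$. Let $[0,t_*]\subset[0,T]$ be the maximal interval on which $Z\le\kappa$. On this interval, (6) gives

$$\|e\|^2\le\|e\|_V\|e\|_*\le C(\kappa^{1/2}+\alpha^{1/2}).$$

For small $\kappa$ and $\varepsilon_0$, it follows that $\int_\Omega(p+\chi)(\tilde\varphi)\ge c_0$. Thus (10) applies to $\tilde\mu$ on $(0,t_*)$. Define

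$$f=1+D+\tilde D+\|\varphi_t\|+\alpha^2\|\nu_t\|^2.$$

Then $\|f\|_{L^1}\le C$, and on $(0,t_*)$,

$$\|\tilde\mu\|_V^2+\|U_t\|_*^2+\|\varphi_t\|_*^2\le Cf.$$

*Step 3: the identity.* Put $g=(p(\tilde\varphi)-P)(\tilde\sigma-\tilde\mu)$, so that $\tilde R-R=g+P(s-m)$. Subtracting the equations (1) gives, for $v\in\mathbb V$,

$$\langle U_t+K(m,s),v\rangle=(g,v_1-v_2)+(s,v_2)-\alpha(\nu_t,v_1)+(m,\eta)(\eta,v_1).\tag{18}$$

Take $v=w$. By symmetry, $\langle K(m,s),w\rangle=(m,u)+\|s\|^2$. Hence

$$\begin{aligned}X'+(m,e)+\alpha(m,\tilde\mu-\nu)+\|s\|^2={}&-\tfrac12\langle K'w,w\rangle+(g,w_1-w_2)\\&+(s,w_2)-\alpha(\nu_t,w_1)+(m,\eta)\ell.\end{aligned}\tag{19}$$

*Step 4: estimates on $(0,t_*)$.* Use $y=\beta e_t+\beta\varphi_t$ and

$$\|e\|^2\le\|e\|_V\big(\|u\|_*+\alpha\|\tilde\mu-\nu\|\big).$$

These give

$$\begin{aligned}(m,e)&\ge\frac\beta2\frac d{dt}\|e\|^2-\beta\|\varphi_t\|_*\|e\|_V+\|e\|_V^2+\Gamma-(L+1)\|e\|^2\\&\ge\frac\beta2\frac d{dt}\|e\|^2+\frac78\|e\|_V^2+\Gamma-Cf(Z+\alpha^2+\beta^2).\end{aligned}$$

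Next, $|(g,w_1-w_2)|\le C\|e\|_{L^4}\|\tilde\sigma-\tilde\mu\|\,\|w\|_{L^4}$. So the first four terms on the right of (19) sum to at most

$$\tfrac18\|e\|_V^2+\tfrac12\|s\|^2+CfZ+\alpha^2\|\nu_t\|^2.$$

The last term of (19) is

$$(m,\eta)\ell=\frac d{dt}\big[\beta(e,\eta)\ell\big]+(\zeta,\eta)\ell+\beta\big[\langle\varphi_t,\eta\rangle\ell-(e,\eta_t)\ell-(e,\eta)\ell'\big].$$

The function $\eta$ is bounded in $V\cap L^\infty(\Omega)$. By (15) with $S=\operatorname{supp}\chi$, and for $\kappa$ small,

$$|(\zeta,\eta)\ell|\le C(\|e\|_V+\Gamma)Z^{1/2}\le\tfrac18\|e\|_V^2+\tfrac12\Gamma+CZ.$$

By (17) and $\beta\|e\|\le CZ^{1/2}$, the remaining term $\beta[\cdots]$ is at most

$$C\beta\|\varphi_t\|_*Z^{1/2}+C\beta\|e\|\big(\|U_t\|_*+\|\varphi_t\|Z^{1/2}\big)\le\tfrac18\|e\|_V^2+Cf(Z+\beta^2).$$

Inserting these bounds into (19), we obtain

$$Z'+\tfrac12\big(\|e\|_V^2+\|s\|^2+\Gamma\big)+\alpha(m,\tilde\mu-\nu)\le Cf(Z+\alpha^2+\beta^2)+\alpha^2\|\nu_t\|^2.$$

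*Step 5: conclusion.* Integrate, use (16), and apply Gronwall's lemma:

$$Z(t)+\frac14\int_0^t\big(\|e\|_V^2+\|s\|^2\big)\le C\varepsilon^2\qquad(t\le t_*).$$

With $\kappa$ fixed, choose $\varepsilon_0$ so that $C\varepsilon_0^2<\kappa$. Continuity of $Z$ forces $t_*=T$. Since $e+\alpha\tilde\mu=u+\alpha\nu$, the claim follows. ∎

**Proof of Theorem 2.** Existence was proved in Section 3. For any other solution of $(P_{0,0})$, Proposition 6 with $\nu=0$ and $\rho=0$ gives $e=s=0$. Then $g=0$, and $(m,\eta)=0$ by (15). So (18) reads $K(m,0)=0$. Hence $m=0$, and $\tilde\xi=\xi$ by (2).

Section 3 applies to every sequence of parameters tending to zero. Uniqueness therefore gives convergence of the whole family. ∎

## 5. Upper bounds

### Proof of Theorem 3(a)

Take $\nu=0$. Since

$$(m,\tilde\mu)=\|m\|^2+(m,\mu)\ge-\tfrac14\|\mu\|^2,$$

condition (16) holds with $\rho=C\alpha^{1/2}$. Both $\alpha\|\mu_0\|_*$ and $\alpha\|\tilde\mu\|_{L^\infty H}$ are at most $C\alpha^{1/2}$. Proposition 6 gives the result. ∎

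### An inequality for the linear rates

Let $z\in L^2V$ and $q=\tilde\mu-z$. By (8), $(y,\tilde\mu)=\|y\|^2+\beta\frac d{dt}E(\tilde\varphi)$. Therefore

$$\begin{aligned}(m,\tilde\mu)&=(m,q)+(\zeta,z)+(y,\tilde\mu)-(y,q)\\&=\|q\|^2-(\mu-z,q)+\|y\|^2-(y,q)+(\zeta,z)+\beta\tfrac d{dt}E(\tilde\varphi)\\&\ge-\tfrac12\|\mu-z\|^2+(\zeta,z)+\beta\tfrac d{dt}E(\tilde\varphi).\end{aligned}$$

Since $E\ge0$, integration gives

$$\alpha\int_0^t(m,\tilde\mu)\ge-\alpha\int_0^t|(\zeta,z)|-\frac\alpha2\|\mu-z\|_{L^2H}^2-\alpha\beta E(\varphi_0).\tag{20}$$

### Proof of Theorem 3(c)

Near $S$, the function $F'$ agrees with a bounded Lipschitz function. Hence $\Delta\varphi=F'(\varphi)-\mu\in L^2V$, and $\varphi\in L^2(0,T;H^3(\Omega))$. The Gagliardo–Nirenberg inequality

$$\|\Delta\varphi\|_{L^3}^3\le C\|\varphi\|_{L^\infty}\|\varphi\|_{H^3}^2$$

then gives $\|\mu\|_{L^3(Q)}\le C_S$.

Let $z$ be the truncation of $\mu$ at $\pm\lambda$, where $\lambda=1/(4L_S\alpha)$. Then

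$$\|\mu-z\|_{L^2H}^2\le\lambda^{-1}\|\mu\|_{L^3(Q)}^3\le C_S\alpha.$$

By (15) and $\|z\|_V\le\|\mu\|_V$,

$$\alpha|(\zeta,z)|\le C_S\alpha\|e\|_V\|\mu\|_V+\tfrac14\Gamma.$$

Thus (20) yields (16) with $\nu=0$ and $\rho^2=C_S(\alpha^2+\alpha\beta)$, and Proposition 6 applies. The last assertion of (c) follows from (14) and $W\subset L^\infty(\Omega)$. ∎

### Proof of the upper bound in Theorem 1

Under (3) we have $\mathcal O=\mathbb R$, so (H′) holds automatically. By $V\subset L^6$ and $L^{6/5}\subset V^*$, the map $v\mapsto-\Delta v+F'(v)$ is Lipschitz from bounded subsets of $V$ into $V^*$. Writing $\Phi=-\Delta\tilde\varphi+F'(\tilde\varphi)=\tilde\mu-y$, we obtain

$$\|\zeta\|_*\le C\|e\|_V,\qquad \|\Phi\|_{L^\infty V^*}\le C.\tag{21}$$

Taking $z=\mu$ in (20) gives (16) with $\nu=0$ and $\rho^2=C(\alpha^2+\alpha\beta)$. Hence

$$\mathcal E\le C(\alpha+\beta+\alpha\|\mu_0\|_*).\tag{22}$$

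It remains to bound $\|e\|_{L^\infty V^*}$ and $\|m\|_{L^2V^*}$. Put $\tau=\alpha\beta$ and $k(t)=\tau^{-1}\exp(-t/\tau)$. On $(0,\infty)$ we have $\|k\|_{L^1}=1$ and $\|k\|_{L^2}\le\tau^{-1/2}$.

With $u=e+\alpha\tilde\mu$, the function $e$ solves

$$\tau e_t+e=u-\alpha\Phi-\tau\varphi_t,\qquad e(0)=0.$$

Thus $e$ is the time convolution of $k$ with the right-hand side, and

$$\|e\|_{L^\infty V^*}\le\mathcal E+C\alpha+C\sqrt{\alpha\beta}.\tag{23}$$

Since $m=y+\zeta$, estimate (5) follows from (21)–(23) once we prove

$$\|y\|_{L^2V^*}\le C\beta+C\sqrt{\alpha\beta}\,(1+\|\mu_0\|_*).\tag{24}$$

If $(L+1)\alpha>1$, this follows from $\|y\|_{L^2H}\le C\beta^{1/2}$. Assume therefore that $(L+1)\alpha\le1$, and write $\delta_hv=v(\cdot+h)-v$. Apply $\delta_h$ to the identity $\tau\tilde\varphi_t+\tilde\varphi+\alpha\Phi=\tilde\theta$, and test with $\delta_h\tilde\varphi$. Monotonicity of $B$ gives

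$$\frac\tau2\frac d{dt}\|\delta_h\tilde\varphi\|^2+\alpha\|\delta_h\tilde\varphi\|_V^2\le\|\delta_h\tilde\theta\|_*\|\delta_h\tilde\varphi\|_V.$$

By (6) and (7), $\beta\|\tilde\varphi(h)-\varphi_0\|^2\le Ch$ and $\|\delta_h\tilde\theta\|_{L^2(0,T-h;V^*)}\le Ch$. Hence

$$\|\delta_h\Phi\|_{L^2(0,T-h;V^*)}\le C\|\delta_h\tilde\varphi\|_{L^2(0,T-h;V)}\le C\big(h^{1/2}+h/\alpha\big).$$

Finally, $\tau\tilde\mu_t+\tilde\mu=\beta\tilde\theta_t+\Phi$. Solving this equation and subtracting $\Phi(t)$ gives

$$y(t)=\exp(-t/\tau)\big(\mu_0-\Phi(t)\big)+\beta(k*\tilde\theta_t)(t)+\int_0^tk(h)\big(\Phi(t-h)-\Phi(t)\big)\,dh.$$

In $L^2V^*$, the first term is bounded by $C\tau^{1/2}(1+\|\mu_0\|_*)$ and the second by $C\beta$. By Minkowski's inequality, the third is bounded by

$$C\int_0^\infty k(h)\big(h^{1/2}+h/\alpha\big)\,dh\le C(\tau^{1/2}+\beta).$$

This proves (24), and hence (5). ∎

### Proof of Theorem 3(b)

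We first gain half a time derivative for $\mu$. The argument compares dissipation with convexity, in the spirit of the optimal time-discretization estimates of [11].

By Theorem 2, the limit solution extends to $[0,T+2]$, and it satisfies (14) there. Put $M=(\mu,\sigma)$ and

$$A_r(v,z)=(\nabla v_1,\nabla z_1)+(\nabla v_2,\nabla z_2)+\int_\Omega P(r)(v_1-v_2)(z_1-z_2).$$

Write $A_r(v)=A_r(v,v)$, so that $D(r)=A_r(M(r))$. By (8), the function $E(\varphi)+\frac12\|\sigma\|^2$ has derivative $-D$. The subgradient inequality at time $t$, followed by (1), gives for $0<h\le1$ and almost every $t$

$$\begin{aligned}\int_t^{t+h}D&\le-(\mu(t),\delta_h\varphi(t))-(\sigma(t),\delta_h\sigma(t))+\frac L2\|\delta_h\varphi(t)\|^2\\&=\int_t^{t+h}A_r(M(r),M(t))\,dr+\frac L2\|\delta_h\varphi(t)\|^2.\end{aligned}$$

By (14), $A_r(M(t))\le D(t)+C\|\varphi(r)-\varphi(t)\|$. Expanding the square, we obtain

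$$\int_t^{t+h}A_r\big(M(r)-M(t)\big)\,dr\le\int_t^{t+h}\big(D(t)-D(r)+C\|\varphi(r)-\varphi(t)\|\big)\,dr+L\|\delta_h\varphi(t)\|^2.$$

The integral of the right side over $t\in(0,T+1)$ is at most $Ch^2$. Indeed, the $D$ terms telescope, $D$ is bounded, and $\varphi$ is $H^1$ in time with values in $H$.

Formula (11) and the bounds (14) give

$$|(\eta(r),\mu(r)-\mu(t))|\le C\|\varphi(r)-\varphi(t)\|_V.$$

By coercivity of $K(r)$, it follows that

$$\|\mu(r)-\mu(t)\|_V^2\le C\Big(A_r\big(M(r)-M(t)\big)+\|\sigma(r)-\sigma(t)\|^2+\|\varphi(r)-\varphi(t)\|_V^2\Big).$$

Thus $\omega(r)=\|\delta_r\mu\|_{L^2(0,T+1;H)}$ satisfies $\int_0^h\omega^2\le Ch^2$. Averaging the inequality $\|\delta_h\mu\|_{L^2H}\le\omega(r)+\omega(h-r)$ over $r\in(0,h)$ gives $\|\delta_h\mu\|_{L^2H}^2\le Ch$.

Now set $\nu(t)=h^{-1}\int_t^{t+h}\mu$. Then

$$\|\nu\|_{L^\infty H}\le C,\qquad \|\mu-\nu\|_{L^2H}^2\le Ch,\qquad \|\nu_t\|_{L^2H}^2\le C/h.$$

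Since $(m,\tilde\mu-\nu)\ge-\frac14\|\mu-\nu\|^2$, Proposition 6 applies with $\rho^2=C(\alpha h+\alpha^2/h)$. Choose $h=\alpha^{1/2}$. ∎

## 6. Lower bounds

### End of the proof of Theorem 1

The mean of $\alpha\mu+\varphi+\sigma$ is conserved by (1). Hence

$$\bar e+\bar s=\alpha\big(\bar\mu_0-\overline{\tilde\mu}\big),\qquad\text{so}\qquad \alpha\big\|\bar\mu_0-\overline{\tilde\mu}\big\|_{L^2(0,T)}\le C\,\mathrm{Err}.$$

By (5), the last norm converges to $\|\bar\mu_0-\bar\mu\|_{L^2(0,T)}>0$.

Also, by (21),

$$\beta\|\tilde\varphi_t\|_{L^2V^*}=\|m-\zeta\|_{L^2V^*}\le C\,\mathrm{Err}.$$

By lower semicontinuity, $\liminf\|\tilde\varphi_t\|_{L^2V^*}\ge\|\varphi_t\|_{L^2V^*}>0$. Adding the two inequalities proves the claim. ∎

### Proof of Theorem 3(d)

*The exponent of $\beta$.* Take $p=0$, a potential satisfying (3), and fixed data with $\varphi_t\not\equiv0$. Then $\bar\varphi$ is constant. So there are a Neumann eigenfunction $v$, with eigenvalue $\lambda>0$, and a function $\omega\in C_c^\infty(0,T)$ such that $\int_0^T\omega'(\varphi,v)\ne0$.

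With $u=e+\alpha\tilde\mu$, equation (1) gives $\lambda(m,v)=-\frac d{dt}(u,v)$. Since $\beta\tilde\varphi_t=m-\zeta$,

$$\beta\int_0^T\omega'(\tilde\varphi,v)=\int_0^T\omega\,(\zeta,v)-\frac1\lambda\int_0^T\omega'(u,v).$$

The right side is $O(\mathcal E)$ by (21), and the integral on the left has a nonzero limit. Thus $\mathcal E\ge c\beta$ for small $\alpha,\beta$.

*The exponent of $\alpha$.* Choose a smooth nonincreasing function $\gamma:(0,\infty)\to[0,\infty)$ that vanishes for large $r$ and equals $1/(r\log^2r)$ for small $r$. It is integrable. Take $p\equiv1$, $\hat\pi=0$, zero initial data, and

$$\hat B(r)=\int_r^\infty\gamma\quad(r\ge0),\qquad \hat B(r)=+\infty\quad(r<0).$$

Then (H) and (H′) hold.

Let $\varphi(t)$ be the increasing solution of $\varphi'=\gamma(\varphi)-\varphi$ starting from $0$. It belongs to $H^1(0,T)$, because $\int_0^T|\varphi'|^2\le\int_0^\infty\gamma$. Together with $\sigma=-\varphi$ and $\mu=\xi=-\gamma(\varphi)$, it is therefore the solution of $(P_{0,0})$. It reaches a small level $r$ at a time

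$$t_r\le 2r/\gamma(r)=2r^2\log^2r.$$

For the viscous problem, $\frac d{dt}\overline{\tilde\sigma}=\overline{\tilde\mu}-\overline{\tilde\sigma}$. By (6), $|\overline{\tilde\sigma}(t)|\le C_1t\alpha^{-1/2}$, uniformly in $\beta$. Therefore

$$|\bar s(t_r)|\ge r\big(1-2C_1\alpha^{-1/2}r\log^2r\big).$$

Take $r=\alpha^{1/2}/(4C_1\log^2\alpha)$. For small $\alpha$ we have $t_r<T$ and $|\log r|\le|\log\alpha|$, so $|\bar s(t_r)|\ge r/2$. Since $\bar s$ is continuous in time,

$$\mathcal E\ge\|s\|_{L^\infty V^*}\ge c\,\frac{\alpha^{1/2}}{\log^2\alpha}\qquad\text{for all small }\alpha\text{ and all }\beta\in(0,1).\qquad∎$$
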